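\documentclass[a4paper,12pt]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\prt}{\partial}
\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\eps}{\epsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{{\Large\bf Universal PDE for Unitary Ensembles without Toda Times: Converse and Completeness}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Rumanov's universal partial differential equation (PDE) for unitary ensembles (UE) contains derivatives in a Toda time, which deforms the potential. We find a universal PDE in two spectral endpoints alone. It says that a $3\times3$ determinant of derivatives of the gap probability vanishes, and it holds for every potential, every matrix size and every integrable kernel. Together with two functions describing an infinitesimal gap, it determines the gap probability of every interval. Conversely, a smooth point process obeys it only if the process is Poisson or determinantal with an integrable kernel. With a fixed number of points, the process must be a UE. For any number of endpoints we give an explicit system that implies all universal PDE in these variables. Rumanov's equation is shown to have the same two properties: it characterizes UE, and it implies every universal PDE in its own variables. In particular, its order cannot be lowered.
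\end{abstract}

\newpage

\section*{\normalsize\bf I. INTRODUCTION}

A gap probability of a unitary ensemble (UE) is both a Fredholm determinant and a ratio of Toda $\tau$-functions. The first description underlies the differential equations of Jimbo, Miwa, M\^ori and Sato~\cite{JMMS} and of Tracy and Widom~\cite{TW} (TW below). The second underlies those of Adler, Shiota and van Moerbeke~\cite{ASvM}. In both methods the final equation depends on the potential. Rumanov~\cite{R1} found one that does not. Let $\Delta$ be the Vandermonde determinant and
$$
\tau_n^J(t)=\frac1{n!}\int_{J^n}\Delta^2(x)\prod_{i=1}^n w(x_i)e^{tx_i}dx_i,\qquad w=e^{-V}.
$$
His main theorem states that for every endpoint $\xi$ of $J$ the function $T=\ln\tau_n^J$ satisfies
\begin{equation}
\left(T_{\xi t}T_{\xi\xi tt}-T_{\xi tt}T_{\xi\xi t}+2T_{\xi t}^3\right)^2=T_\xi^2\,\Gamma,\qquad \Gamma=4T_{tt}T_{\xi t}^2+T_{\xi tt}^2. \label{R}
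\end{equation}
Because of the Toda time $t$, this equation describes a family of ensembles. For the Gaussian and Laguerre weights the $t$-derivatives can be removed by Virasoro constraints. How to use it for other weights was left open in Ref.~\cite{R1}. The sequel~\cite{R2} gives universal equations involving two endpoints, but these also contain $t$-derivatives. The closed endpoint equations of Refs.~\cite{R2,BCZ} are specific to the Gaussian or Laguerre weight. The scalar equations of Korotkin and Samtleben~\cite{KS} hold for all $2\times2$ Schlesinger systems, but they involve moving all the poles, including those that would specify the weight.

We show that two endpoints suffice to write a closed universal PDE for one fixed ensemble. We then solve its Cauchy problem, find all smooth point processes that obey it, and determine all universal PDE in any number of endpoints. We also prove a converse and a completeness theorem for (\ref{R}) itself. The latter confirms the remark in section VII of Ref.~\cite{R1} that (\ref{R}) cannot be integrated to a universal analog of the Painlev\'e equations.

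Our starting point is the potential-independent part of the TW equations. The idea of eliminating auxiliary unknowns through algebraic identities among their invariants is already used in Refs.~\cite{KS,R2}. One of our equations, (\ref{3a}), is the known symmetric Darboux system; see Refs.~\cite{Dol,XFP} for that system and its $\tau$-function. The link between the resolvent and orthogonal polynomials on $J$ comes from Refs.~\cite{BS,R1}. Section V adapts the classical integration of Liouville's equation. Fourth-order equations of a similar shape, for different unknowns, occur in the theory of the KdV hierarchy~\cite{NHJ}.

Section II collects the results. The endpoint equations are derived in section III, and the Cauchy problem is solved in section IV. Section V treats point processes and section VI completeness. In section VII we return to (\ref{R}). Examples and conclusions occupy sections VIII and IX.

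\section*{\normalsize\bf II. SUMMARY OF RESULTS}

Throughout, $I\subset\R$ is an open interval, ``smooth'' means $C^\infty$, and $[u,v]=u_1v_2-u_2v_1$. By an {\it integrable kernel} we mean
$$
K(x,y)=\frac{[\Phi(x),\Phi(y)]}{x-y},\qquad \Phi=(\varphi,\psi):I\to\R^2\ \text{ smooth}.
$$
No differential equation is imposed on $\Phi$. A UE of size $n$ is the point process with joint density proportional to $\Delta^2(x)\prod w(x_i)$ on $I^n$, where $w$ is smooth and positive. By the Christoffel-Darboux formula it is determinantal with an integrable kernel.

A {\it gap} $A$ is a finite union of disjoint compact intervals in $I$. For a UE we also allow intervals that reach an end of $I$. We put $J=I\setminus A$, $E=\det(1-K_A)$ and $T=\ln|E|$. For a UE, $E=\tau_n^J/\tau_n^I$ is the probability that $A$ contains no point.

The central equation is the following. For any two endpoints $a,b$ of $A$,
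\begin{equation}
\det\begin{pmatrix}E&E_b&E_{bb}\\ E_a&E_{ab}&E_{abb}\\ E_{aa}&E_{aab}&E_{aabb}+\dfrac{2E_{ab}}{(a-b)^2}\end{pmatrix}=0. \label{E}
\end{equation}
Where $E\ne0$ this is equivalent to
\begin{equation}
(a-b)^2\left(T_{ab}T_{aabb}-T_{aab}T_{abb}+2T_{ab}^3\right)+2T_{ab}\left(T_{ab}+T_aT_b\right)=0. \label{2}
\end{equation}
Now let $m$ of the endpoints, $a_1,\dots,a_m$, vary while the others stay fixed. Write $a_{jk}=a_j-a_k$, $\prt_j=\prt/\prt a_j$, $T_j=\prt_jT$, and so on. For distinct indices one also has
\begin{gather}
T_{jkl}^2+4T_{jk}T_{kl}T_{lj}=0, \label{3a}\\
a_{jk}a_{jl}\left(T_{jk}T_{jjl}-T_{jl}T_{jjk}\right)+a_{kl}\left(T_jT_{jkl}-2T_{jk}T_{jl}\right)=0, \label{3b}\\
a_{ij}a_{kl}T_{ij}T_{ikl}-a_{ik}a_{jl}T_{ik}T_{ijl}+a_{il}a_{jk}T_{il}T_{ijk}=0. \label{4}
\end{gather}
These equations are proved in Theorem~\ref{th:pde}. They have three further properties.

{\it The PDE determines the gap probability} (Theorem~\ref{th:cauchy}). For $A=[a,b]$, equation (\ref{2}) has at most one smooth solution with
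\begin{equation}
e^{T}=1-\int_a^b\rho(x)dx+\frac{\kappa(a)}{12}(b-a)^4+O\left((b-a)^5\right), \label{data}
\end{equation}
where $\rho>0$ and $\kappa$ are given smooth functions. It is the logarithm of the Fredholm determinant of
\begin{equation}
K(x,y)=\sqrt{\rho(x)\rho(y)}\,\frac{[Y(x),Y(y)]}{x-y},\qquad Y''=-\frac{3\kappa}{\rho^2}Y,\quad [Y',Y]=1. \label{K}
\end{equation}

{\it The PDE characterizes UE} (Theorem~\ref{th:process}). Among smooth point processes, (\ref{E}) holds exactly for the Poisson processes and the determinantal processes with integrable kernels. Among those with $n$ points it holds exactly for UE.

{\it The list is complete} (Theorem~\ref{th:complete}). Call an equation {\it universal} if it is polynomial in $T$ and its derivatives, with arbitrary functions of the independent variables as coefficients, and holds for all $n$ and all polynomial potentials. Every universal equation in the endpoints follows from (\ref{2})--(\ref{4}) wherever the mixed derivatives $T_{jk}$ are nonzero. The least order of a nontrivial one is 4 for $m=2$, 3 for $m=3$, and 2 for $m\ge4$. For $m=1$ there is none.

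Theorems~\ref{th:Rcomplete} and~\ref{th:Rconverse} give the analogs of the last two properties for (\ref{R}).

\section*{\normalsize\bf III. UNIVERSAL PDE IN THE ENDPOINTS FROM TW EQUATIONS}

Suppose $E\neq0$. Let $R$ be the resolvent kernel of $K_A$ and let $Q=(1-K_A)^{-1}\Phi$, both extended to $I$ by their integral equations. Put $\eps_j=1$ at a right endpoint of $A$ and $\eps_j=-1$ at a left one. We use the following standard formulas~\cite{IIKS,TW}, valid for every smooth $\Phi$:
\begin{equation}
\begin{gathered}
R(x,y)=\frac{[Q(x),Q(y)]}{x-y},\\
\prt_jQ(x)=\eps_jR(x,a_j)Q(a_j),\qquad T_j=-\eps_jR(a_j,a_j).
\end{gathered}\label{TW0}
\end{equation}
The signs disappear in terms of the vectors $q_j=\eps_j^{1/2}Q(a_j)\in\C^2$. With $q_j'=\prt_jq_j$,
\begin{equation}
\prt_kq_j=r_{jk}q_k,\quad r_{jk}=\frac{[q_j,q_k]}{a_{jk}}\quad(j\ne k),\qquad T_j=[q_j,q_j']. \label{TW}
\end{equation}

\begin{theorem}\label{th:pde}
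The Fredholm determinant of every integrable kernel satisfies (\ref{E}) in each pair of endpoints. Where it is nonzero, $T$ satisfies (\ref{2})--(\ref{4}).
\end{theorem}

\begin{proof}
Put $D_{jk}=[q_j,q_k]=a_{jk}r_{jk}$. From (\ref{TW}),
$$
\prt_jD_{jk}=[q_j',q_k],\qquad \prt_j\prt_kD_{jk}=r_{jk}^2D_{jk}+[q_j',q_k'],\qquad \prt_lD_{jk}=a_{jk}r_{jl}r_{lk}.
$$
Also $T_{jk}=[r_{jk}q_k,q_j']+[q_j,\prt_j(r_{jk}q_k)]=-r_{jk}\prt_jD_{jk}+D_{jk}\prt_jr_{jk}$. Hence
\begin{equation}
T_{jk}=-r_{jk}^2,\qquad \prt_lr_{jk}=r_{jl}r_{lk},\qquad T_{jkl}=-2r_{jk}r_{kl}r_{lj}, \label{r}
\end{equation}
which gives (\ref{3a}). Any four vectors in $\C^2$ satisfy the Pl\"ucker identity
$$
[u_1,u_2][u_3,u_4]-[u_1,u_3][u_2,u_4]+[u_1,u_4][u_2,u_3]=0.
$$
For the quadruples $(q_j,q_j',q_k,q_k')$, $(q_j,q_j',q_k,q_l)$ and $(q_i,q_j,q_k,q_l)$ it reads
\begin{gather}
D_{jk}\prt_j\prt_kD_{jk}-\prt_jD_{jk}\,\prt_kD_{jk}=r_{jk}^2D_{jk}^2+T_jT_k, \label{P1}\\
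D_{jk}\prt_jD_{jl}-D_{jl}\prt_jD_{jk}=T_jD_{kl}, \label{P2}\\
D_{ij}D_{kl}-D_{ik}D_{jl}+D_{il}D_{jk}=0. \label{P3}
\end{gather}
With $r=r_{jk}$, the left side of (\ref{P1}) is $a_{jk}^2(r\prt_j\prt_kr-\prt_jr\,\prt_kr)+r^2$. Multiply the three equations by $2r_{jk}^2$, $2r_{jk}r_{jl}$ and $2r_{ij}r_{ik}r_{il}$, respectively. By (\ref{r}) they become (\ref{2}), (\ref{3b}) and (\ref{4}).

Finally, divide the matrix $(\prt_a^i\prt_b^jE)_{0\le i,j\le2}$ by $E$. The Schur complement of its upper left entry is
$$
\begin{pmatrix}1&0\\2T_a&1\end{pmatrix}
\begin{pmatrix}T_{ab}&T_{abb}\\T_{aab}&T_{aabb}+2T_{ab}^2\end{pmatrix}
\begin{pmatrix}1&2T_b\\0&1\end{pmatrix}.
$$
Since $E_{ab}/E=T_{ab}+T_aT_b$, equations (\ref{E}) and (\ref{2}) are equivalent when $E\ne0$. To cover zeros of $E$, replace $K$ by $\lambda K$ and use analyticity in $\lambda$.
\end{proof}

The elimination of the $q_j$ loses no information.

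\begin{prop}\label{pr:lift}
Let $T(a_1,\dots,a_m)$ be a smooth solution of (\ref{2})--(\ref{4}), for all choices of distinct indices, near a point where $a_{jk}T_{jk}\neq0$ for all $j\ne k$. Then near that point there are smooth $\C^2$-valued functions $q_j$ satisfying (\ref{TW}).
\end{prop}

\begin{proof}
For $m=1$ take $q_1=(1,T)$. For $m\ge2$ choose square roots $r_{jk}=r_{kj}$ of $-T_{jk}$. By (\ref{3a}) we can adjust the signs of the $r_{kl}$ with $k,l>1$ so that the last formula in (\ref{r}) holds for triples containing 1. For any other triple $j,k,l$ it holds up to a sign $\sigma$. Equation (\ref{4}) with $i=1$ gives (\ref{P3}). With the roles of 1 and $j$ exchanged, it gives the same relation with the term $D_{1j}D_{kl}$ multiplied by $\sigma$. Here $D_{jk}=a_{jk}r_{jk}\neq0$, so $\sigma=1$. Thus (\ref{r})--(\ref{P3}) all hold.

Put $D_{jj}=0$. By (\ref{P3}) the vectors $e_j=(D_{j2}/D_{12},\,D_{1j})$ satisfy $[e_j,e_k]=D_{jk}$, so any two of them form a basis. For each $j$ pick one $k\ne j$ and define $\nabla_j=\prt_j+M_j$, with $M_j$ a $2\times2$ matrix, by
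$$
\nabla_je_k=r_{jk}e_j,\qquad [e_j,\nabla_je_j]=T_j,\qquad [\nabla_je_j,e_k]=\prt_jD_{jk}.
$$
The Leibniz rule then holds for $[e_j,e_k]$. Hence $M_j$ is traceless and the rule holds for all brackets. Let $l\ne j,k$. The Pl\"ucker identity and (\ref{P2}) give $[\nabla_je_j,e_l]=\prt_jD_{jl}$, that is, $[e_j,\nabla_je_l]=0$. Moreover $[e_k,\nabla_je_l]=\prt_jD_{kl}-r_{jk}D_{jl}=r_{jl}D_{kj}$. Therefore $\nabla_je_l=r_{jl}e_j$, and the defining formulas hold for every $k\ne j$.

The curvature $C=\nabla_k\nabla_j-\nabla_j\nabla_k$ is a traceless matrix, so the form $[u,Cv]$ is symmetric. We have
\begin{align*}
[e_j,Ce_j]&=T_{jk}+r_{jk}\prt_jD_{jk}-D_{jk}\prt_jr_{jk}=0,\\
[Ce_j,e_k]&=\prt_j\prt_kD_{jk}-[\nabla_je_j,\nabla_ke_k]-r_{jk}^2D_{jk}=0,
\end{align*}
the second by the Pl\"ucker identity and (\ref{P1}). Likewise $[e_k,Ce_k]=0$. Thus $C=0$, and locally $\nabla_j=g^{-1}\circ\prt_j\circ g$ with $g$ taking values in $SL_2(\C)$. Take $q_j=ge_j$.
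\end{proof}

\section*{\normalsize\bf IV. THE CAUCHY PROBLEM AT A CLOSED GAP}

Equation (\ref{2}) degenerates on the diagonal $a=b$ and wherever $T_{ab}=0$. The next lemma controls such zeros. For a function of two variables write
$$
\cL g=gg_{xy}-g_xg_y.
$$
Then $\cL(gh)=g^2\cL h+h^2\cL g$ and $(\cL g)_x=gg_{xxy}-g_{xx}g_y$.

\begin{lemma}\label{le:root}
Let $\Lambda,f$ be smooth real functions on a convex open subset of $\R^2$, with $\cL\Lambda=2f\Lambda$.

(i) If $|f|\ge\eta>0$, $|\Lambda_{xy}|\le\eta$ and $|\Lambda|\le\eta r^2/4$ on a closed disc of radius $r$, then $\Lambda$ vanishes at its center.

(ii) If $f\neq0$ at every zero of $\Lambda$, then either $\Lambda\equiv0$, or $\Lambda=\pm d^2$ for a smooth real $d$ with $\cL d=\pm f$.
\end{lemma}

\begin{proof}
(i) The equation gives $|\Lambda_x\Lambda_y|\ge\eta|\Lambda|$. Hence $|\nabla\sqrt{|\Lambda|}|\ge\sqrt{\eta/2}$ where $\Lambda\ne0$. If $z_0$ is the center, the function $\sqrt{|\Lambda(z)|}-\frac12\sqrt\eta\,|z-z_0|$ therefore has no positive interior maximum. It is nonpositive on the boundary, so $\Lambda(z_0)=0$.

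(ii) At a zero of $\Lambda$, the equation and its $x$-derivative give $\Lambda_x\Lambda_y=0$ and $-\Lambda_{xx}\Lambda_y=2f\Lambda_x$. Thus $\Lambda_x=0$, and similarly $\Lambda_y=0$. Differentiating once more gives, at the same point,
$$
\Lambda_{xx}(\Lambda_{xy}+2f)=\Lambda_{yy}(\Lambda_{xy}+2f)=0,\qquad \Lambda_{xx}\Lambda_{yy}=-2f\Lambda_{xy}.
$$
So either the Hessian vanishes, or $\Lambda_{xy}=-2f$ and $\Lambda_{xx}\ne0$.

In the first case (i), applied to small discs, shows that $\Lambda$ vanishes near the point. The set of zeros of this kind is therefore open and closed. If it is nonempty, $\Lambda\equiv0$.

In the second case the equation $\Lambda_x=0$ defines a smooth curve $x=\gamma(y)$ near the point. On it $\Lambda(\Lambda_{xy}-2f)=0$, so $\Lambda=0$. Hence $\Lambda$ is $(x-\gamma(y))^2$ times a nonvanishing smooth function. If all zeros are of this kind, then locally $\Lambda=\pm d^2$, with a locally constant sign and a smooth $d$ that is unique up to sign. The domain is simply connected, so these roots patch together. Finally, $\cL(d^2)=2d^2\cL d$.
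\end{proof}

\begin{theorem}\label{th:cauchy}
Let $T$ be a real solution of (\ref{2}), smooth on $\{(a,b)\in I^2:a\le b\}$, with $T(a,a)=0$ and $\rho(a):=T_a(a,a)>0$. Then exactly one of the following holds.

(i) $T_{ab}(a,a)\equiv0$ and $T=-\int_a^b\rho$.

(ii) $T_{ab}(a,a)\equiv\rho(a)^2$, the expansion (\ref{data}) holds with a smooth $\kappa$, and $e^T=\det(1-K_{[a,b]})$ for all $a\le b$, where $K$ is the kernel (\ref{K}).

Conversely, for any smooth $\rho>0$ and $\kappa$, the logarithm of this determinant solves (\ref{2}) where the determinant is positive, and it satisfies (\ref{data}).
\end{theorem}

\begin{proof}
For the kernel (\ref{K}) we have $K(x,x)=\rho(x)$ and
$$
\rho(x)\rho(y)-K(x,y)^2=\kappa(x)(x-y)^2+O((x-y)^3).
$$
The last assertion thus follows from the Fredholm series and Theorem~\ref{th:pde}. For the rest put $s=b-a$ and work in an arbitrary compact triangle $\alpha\le a\le b\le\beta$.

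{\it Step 1: the alternative.} On the diagonal $T_b=-\rho$, and (\ref{2}) gives $T_{ab}(T_{ab}-\rho^2)=0$. By connectedness the same factor vanishes throughout. In terms of $\Lambda=s^2T_{ab}$, equation (\ref{2}) is
\begin{equation}
\cL\Lambda=2f\Lambda,\qquad f=-T_aT_b-s^2T_{ab}^2. \label{Lam}
\end{equation}
Let $\Omega_\ell=\{\alpha<a<b<\beta,\ s<\ell\}$, and take the largest $\ell\le\beta-\alpha$ such that $T_aT_b<0$ on $\Omega_\ell$. Then $\ell>0$ and Lemma~\ref{le:root} applies on $\Omega_\ell$.

If $T_{ab}=0$ on the diagonal, then $\Lambda=O(s^3)$ and $\Lambda_{ab}=O(s)$. Part (i) of the lemma, with discs of radius $s/2$, shows that $\Lambda$ vanishes on an open set. By part (ii) it vanishes on $\Omega_\ell$. If instead $T_{ab}=\rho^2$ on the diagonal, then $\Lambda=d^2$ with $\cL d=f$.

In both cases $T_{ab}\ge0$. Hence $T_a\ge\rho(a)$ and $T_b\le-\rho(b)$ on the closure of $\Omega_\ell$, and maximality forces $\ell=\beta-\alpha$. This proves (i) in the first case. From now on we are in the second.

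{\it Step 2: uniqueness near the diagonal.} Let $\tilde T$ be the logarithm of the determinant (\ref{K}) with the same $\rho$ and some $\tilde\kappa$. Then $h=T-\tilde T=O(s^2)$. Near the diagonal both functions solve
\begin{equation}
s^2T_{aabb}+2T_{ab}=s^2\left(T_{aab}T_{abb}/T_{ab}-2T_{ab}^2\right)-2T_aT_b. \label{Fuchs}
\end{equation}
Suppose the Taylor expansion of $h$ in $s$ starts with $g(a)s^k$, $k\ge2$. Subtracting the two equations, we find at order $s^{k-2}$ that
$$
k(k-1)^2(k-4)g=0.
$$
Thus $h=O(s^4)$, which proves (\ref{data}) for some smooth $\kappa$. Choose $\tilde\kappa=\kappa$. Then $h=O(s^5)$, and so $h$ vanishes to infinite order on the diagonal.

In a narrow strip $s\le\ell_0\le1$, equation (\ref{Fuchs}) gives
$$
|h_{aabb}|\le C(|h_{aab}|+|h_{abb}|)+Cs^{-2}(|h_{ab}|+|h_a|+|h_b|).
$$
The supremum $M_k$ of $s^{-k}|h_{aabb}|$ over the strip is finite for every $k$. Integrate from the diagonal along coordinate lines. This bounds $|h_{aab}|$ and $|h_{abb}|$ by $M_ks^{k+1}/(k+1)$, and it bounds $|h_{ab}|$, $|h_a|$ and $|h_b|$ by $M_ks^{k+2}/(k+1)$. Hence $M_k\le5CM_k/(k+1)$. For large $k$ we get $M_k=0$, so $h=0$ in the strip.

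{\it Step 3: continuation.} Put $p=T_a>0$ and $\delta=d/\sqrt p$, with the sign of $d$ chosen positive near the diagonal. Then $p_b=p\delta^2/s^2$, and $\cL d=f$ becomes
$$
\cL\delta=-T_b-\frac{p\delta^4}{s^2}-\frac{\delta^2}2\left(\frac{\delta^2}{s^2}\right)_a.
$$
In particular $\delta_b\ne0$ where $\delta=0$. Differentiation in $a$ gives $\delta\delta_{aab}-\delta_{aa}\delta_b=\delta^2\Pi$, where $\Pi$ is a fixed polynomial in $p,p_a,\delta,\delta_a,\delta_{aa},1/s$. So $\delta_{aa}$ vanishes where $\delta$ does, the quotient $\zeta=\delta_{aa}/\delta$ is smooth, and $\zeta_b=\Pi$. The vectors $X=(p,p_a,\zeta)$ and $Z=(\delta,\delta_a)$ therefore satisfy a polynomial system
$$
X_b=F_1(X,Z,1/s),\qquad Z_a=F_2(X,Z).
$$
The same holds for $\tilde T$ on any strip $s\le\ell$ where the determinant is positive; there $\tilde d=sR(a,b)$. Let $M(s)$ be the maximal difference of the two solutions on the segment $b-a=s$. Integration along coordinate lines gives $M(s)\le C\int_{\ell_0}^sM$, so $M=0$ by Gronwall's inequality. Thus the determinant equals $e^T$ on every such strip. By continuity it cannot reach zero, and the equality holds in the whole triangle.
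\end{proof}

\section*{\normalsize\bf V. POINT PROCESSES OBEYING THE UNIVERSAL PDE}

Call a point process on $I$ {\it smooth} if its correlation functions $\rho_k$ are smooth, $\rho_1>0$, and $\|\rho_k\|_{C^r(L^k)}^{1/k}=o(k)$ as $k\to\infty$ for every $r$ and every compact $L\subset I$. The growth condition is automatic for a bounded number of points. For determinants of a smooth kernel it follows from Hadamard's inequality. It ensures that the $\rho_k$ determine the law, and that the gap probability
$$
E(A)=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{A^k}\rho_k
$$
can be differentiated term by term.

\begin{theorem}\label{th:process}
A smooth point process satisfies (\ref{E}), for every gap and every pair of its endpoints, if and only if it is Poisson or determinantal with an integrable kernel. A smooth process with exactly $n$ points satisfies (\ref{E}) if and only if it is a UE.
\end{theorem}

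\begin{proof}
For a Poisson process $T_{ab}=0$. Together with Theorem~\ref{th:pde} this proves sufficiency.

Conversely, assume (\ref{E}). Let $B=\bigcup_{i=1}^l[z_i,z_i+h_i]$, with $z_1<\dots<z_l$ and small $h_i\geq0$. Define
$$
\sigma_k(x;B)=\frac1{E(B)}\sum_{j\ge0}\frac{(-1)^j}{j!}\int_{B^j}\rho_{k+j}(x,y)dy,\qquad x\in I^k.
$$
For $A$ disjoint from $B$ we then have
\begin{equation}
\frac{E(A\cup B)}{E(B)}=\sum_{k\ge0}\frac{(-1)^k}{k!}\int_{A^k}\sigma_k. \label{cond}
\end{equation}
Let $A=[a,b]$ shrink to a point $x\notin B$ in (\ref{2}). We find that $\sigma_2(x,x)$ equals either $\sigma_1(x)^2$ or 0. At $h=0$ one alternative holds on all of $I$. By continuity it persists for small $h$, uniformly for $x$ in compact sets.

{\it Step 1: the case $\sigma_2(x,x)=\sigma_1(x)^2$.} For $a\le b\le z_1$ in a fixed compact interval, Theorem~\ref{th:cauchy}(i) gives
$$
E([a,b]\cup B)=E(B)\exp\Big(-\int_a^b\sigma_1(x;B)dx\Big).
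$$
Indeed, this holds as long as the left side is positive, and so by continuity the left side never vanishes. The same formula holds for $B'=B\setminus[z_1,z_1+h_1]$ and intervals to the left of $B'$. Now $[a,z_1]\cup B=[a,z_1+h_1]\cup B'$. Taking the logarithmic derivative in $a$ gives $\sigma_1(a;B)=\sigma_1(a;B')$, and by induction $\sigma_1(a;B)=\rho_1(a)$ for $a<z_1$. Multiply by $E(B)$ and apply $\prt_{h_1}\cdots\prt_{h_l}$ at $h=0$. The result is $\rho_{l+1}(a,z)=\rho_1(a)\rho_l(z)$. So the process is Poisson.

{\it Step 2: a Liouville equation.} From now on $\sigma_2(x,x)=0$. Applying $\prt_{h_1}\cdots\prt_{h_l}$ to $E(B)\sigma_2(x,x)$ at $h=0$ shows that every $\rho_k$ vanishes when two arguments coincide. The same is then true of every $\sigma_k$.

Take $A=[x,a]\cup[y,b]$ in (\ref{cond}). Terms with two or more points in $[x,a]$ are divisible by $(a-x)^3$, and similarly for $[y,b]$. They do not contribute to (\ref{E}) at $a=x$, $b=y$. With $u=\sigma_2(x,y)-\sigma_1(x)\sigma_1(y)$, that equation becomes $\cL u+2u\sigma_2/(x-y)^2=0$. Equivalently,
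\begin{equation}
\cL\Lambda_B=2\Lambda_B,\qquad \Lambda_B=(x-y)^2\left(1-\frac{\sigma_2(x,y)}{\sigma_1(x)\sigma_1(y)}\right). \label{Liou}
\end{equation}

{\it Step 3: the kernel.} For $B=\emptyset$, equation (\ref{Liou}) holds on all of $I^2$. Lemma~\ref{le:root} gives $\Lambda_\emptyset=d^2$ with $\cL d=1$. We may take $d=0$, $d_x=1$ on the diagonal. At every zero of $d$ we have $d_xd_y=-1$. Consequently, for smooth $g$,
\begin{equation}
dg_y=gd_y\quad\Longrightarrow\quad g=c(x)d, \label{div}
\end{equation}
because $g$ vanishes where $d$ does, and $g/d$ is then smooth and independent of $y$.

Since $(\cL d)_x=0$, (\ref{div}) gives $d_{xx}=\omega(x)d$. Hence $d=[Y(x),Y(y)]$, where $Y''=\omega Y$ and $[Y',Y]=1$. Define
$$
K(x,y)=\sqrt{\rho_1(x)\rho_1(y)}\,\frac{d(x,y)}{x-y},\qquad \tilde\rho_k=\det\big(K(x_i,x_j)\big)_{i,j=1}^k.
$$
Then $\rho_k=\tilde\rho_k$ for $k=1,2$.

{\it Step 4: higher correlations.} The derivation of (\ref{Liou}) used only (\ref{E}), $\rho_1>0$ and the vanishing on diagonals. By Theorem~\ref{th:pde} it applies also to the sequence $\tilde\rho_k$. Let $k\ge3$ and suppose $\rho_j=\tilde\rho_j$ for $j<k$. Take $l=k-2$, apply $\prt_{h_1}\cdots\prt_{h_l}$ at $h=0$ to both versions of (\ref{Liou}), and subtract. A factor that receives fewer than $l$ of these derivatives involves only correlations of order less than $k$. What remains, with $\Lambda=d^2$, is
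$$
\Lambda\Sigma_{xy}+\Sigma\Lambda_{xy}-\Lambda_x\Sigma_y-\Lambda_y\Sigma_x=2\Sigma,\qquad
\Sigma=(x-y)^2\frac{(\rho_k-\tilde\rho_k)(x,y,z)}{\rho_1(x)\rho_1(y)}.
$$
By continuity this holds for all $x,y\in I$. At a zero of $d$ it reads $-2\Sigma=2\Sigma$. So $\Sigma=2de$ with $e$ smooth, and the equation becomes
$$
de_{xy}+ed_{xy}-d_xe_y-d_ye_x=0.
$$
Its $x$-derivative is $dg_y=gd_y$ with $g=e_{xx}-\omega e$. Thus $g=c(x)d$.

On the line $y=z_1$ we have $\Sigma=0$, while $d$ has only isolated zeros. Hence $e=g=0$ on that line, and $c\equiv0$. So $e_{xx}=\omega e$ everywhere. But $\Sigma=O((x-y)^3)$, so $e=e_x=0$ on the diagonal. Therefore $e\equiv0$ and $\rho_k=\tilde\rho_k$. The process is determinantal with kernel $K$.

{\it Step 5: exactly $n$ points.} The Poisson case is now excluded. The symmetric kernel $K$ has nonnegative principal minors, with $\rho_{n+1}\equiv0$ and $\rho_n\not\equiv0$. So it is positive semidefinite of rank $n$:
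$$
K(x,y)=\sum_{i=1}^nf_i(x)f_i(y),
$$
where the $f_i$ form a basis of the span $H$ of the functions $K(\cdot,y)$. The identity $(x-y)K=\varphi(x)\psi(y)-\psi(x)\varphi(y)$ shows that $xH\subset H':=H+\R\varphi+\R\psi$.

We claim that $\dim H'\le n+1$. If $H'\ne H$, choose a linear functional $\lambda$ on functions that vanishes on $H$ but not on $H'$. Applying it to the identity in the variable $y$ shows that $\lambda(\psi)\varphi-\lambda(\varphi)\psi\in H$. This proves the claim, and $H=H'\cap\ker\lambda$. If $H'=H$, take $\lambda=0$.

The $n-1$ conditions $\lambda(xg)=\dots=\lambda(x^{n-1}g)=0$ have a nonzero solution $g\in H$. By induction $g,xg,\dots,x^{n-1}g$ lie in $H$, so they form a basis. Thus $\rho_n=\det(f_i(x_j))^2$ is a constant multiple of $\Delta^2\prod g(x_i)^2$. The weight $g^2$ is positive because $\rho_1>0$.
\end{proof}

\section*{\normalsize\bf VI. ALL UNIVERSAL PDE IN THE ENDPOINTS}

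We show that UE of large size realize an open set of initial data for (\ref{TW}). The Toda time is kept for use in section VII. Let $I=\R$, $d\mu=we^{tx}1_Jdx$, and let $\pi_k$ be the monic orthogonal polynomials of $\mu$, with squared norms $h_k$. Put
$$
U=h_n,\qquad W=1/h_{n-1},\qquad p=W\pi_{n-1},\qquad Q=(we^{tx})^{1/2}(\pi_n,p).
$$
The reproducing kernel for polynomials of degree less than $n$ is
$$
k(x,y)=\frac{\pi_n(x)p(y)-p(x)\pi_n(y)}{x-y}.
$$
For $i<n$ we have $\int x^i\pi_nd\mu=0$ and $\int x^ip\,d\mu=\delta_{i,n-1}$. Varying these conditions and the Hankel determinant $\tau_n^J$ gives
$$
\delta(\pi_n,p)(x)=-\int k(x,y)(\pi_n,p)(y)\,\delta\mu(dy),\qquad \delta\ln\tau_n^J=\int k(y,y)\,\delta\mu(dy).
$$
Moving an endpoint yields (\ref{TW0}) for this $Q$, whether or not the gap is bounded. Write $\pi_n=\sum_{i=0}^n\alpha_ix^{n-i}$ and $p=\sum_{i=1}^n\beta_ix^{n-i}$, so that $\beta_1=W$. Changing $t$ yields
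\begin{equation}
\prt_t\pi_n=-Up,\qquad \prt_tp=W\pi_n-xp,\qquad \prt_t\ln\tau_n^J=-\alpha_1. \label{t}
\end{equation}

Let $\mathcal W$ be the class of smooth positive weights that are a constant multiple of $e^{-x^2}$ outside a compact set. A polynomial identity among the derivatives of $T$ at a point extends from polynomial potentials to $\mathcal W$. Indeed, these derivatives depend continuously on finitely many moments of $w$ over $J$ and $\R$, and on finitely many derivatives of $w$ at the endpoints. Take $V=V_0+(x/L)^{2M}$ with $V_0$ a polynomial. First let $M\to\infty$, then let $V_0\to-\ln w$ in $C^r[-L,L]$ for a large $r$, and then let $L\to\infty$.

\begin{lemma}\label{le:free}
Fix a gap, with its $m$ variable endpoints at $c=(c_1,\dots,c_m)$, and let $n\ge(m+1)(N+1)$. As $w$ ranges over $\mathcal W$, the values at $a=c$, $t=0$ of
$$
\alpha_1,\qquad \prt_t^iU,\qquad \prt_t^iW,\qquad \prt_j^i\big(Q(a_j)\big)\qquad(0\le i\le N,\ 1\le j\le m)
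$$
fill a set with nonempty interior.
\end{lemma}

\begin{proof}
Let $\chi\ge0$ be a bump function supported in the interior of $J$. Take $w=e^{-x^2}+\chi\sum_{i=0}^{2n+N}\lambda_ix^i$ with small $\lambda_i$. The moments $\mu_0,\dots,\mu_{2n+N}$ of $\mu$ then fill an open set. Consider the continuous map from these moments to
$$
(\alpha_1,\dots,\alpha_n,\ \beta_1,\dots,\beta_n,\ U,\prt_tU,\dots,\prt_t^NU).
$$
It is injective. The pair $\pi_n,p$ determines $k$, whose coefficient matrix is the inverse of $(\mu_{i+j})_{i,j<n}$. Next, $\int x^{n-1}\pi_nd\mu=0$ determines $\mu_{2n-1}$. Finally, since $\prt_t\mu_i=\mu_{i+1}$, the quantity $\prt_t^iU-\mu_{2n+i}$ depends only on lower moments. By invariance of domain the image is open.

By (\ref{t}), $\prt_t\alpha_i=-U\beta_i$ and $\prt_t\beta_i=W\alpha_i-\beta_{i+1}$. Hence $\prt_t^iW-(-1)^i\beta_{i+1}$ is a polynomial in $\alpha_1,\dots,\alpha_i$, $\beta_1,\dots,\beta_i$ and $U,\dots,\prt_t^iU$. We may therefore replace the coordinates $\beta_1,\dots,\beta_{N+1}$ by $W,\dots,\prt_t^NW$. The coefficients of $1,x,\dots,x^{n-N-2}$ in $\pi_n$ and in $p$ remain free, and $n-N-1\ge m(N+1)$. By Hermite interpolation they let us vary all the $x$-derivatives $Q^{(i)}(c_j)$, $i\le N$, independently.

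It remains to pass to total derivatives. By (\ref{TW0}), with all functions evaluated at $a_j$,
$$
\prt_j\big(Q^{(i)}(a_j)\big)=Q^{(i+1)}+\frac{\eps_j}{i+1}[Q^{(i+1)},Q]\,Q.
$$
By induction, for $i\geq1$, $\prt_j^i(Q(a_j))$ equals $Q^{(i)}+\gamma_i[Q^{(i)},Q]Q$ plus a polynomial in lower derivatives, where $\gamma_i$ is a constant. The map $v\mapsto v+\gamma[v,Q]Q$ has inverse $v\mapsto v-\gamma[v,Q]Q$. So this change of variables is polynomial with a polynomial inverse.
\end{proof}

\begin{theorem}\label{th:complete}
Fix a gap and $c$ as above. Let $F$ be a polynomial in $T=\ln E$ and its derivatives in $a_1,\dots,a_m$ of order at most $N$. Suppose that, for one $n\ge(m+1)(N+1)$, $F$ vanishes at $c$ for all UE of size $n$ with polynomial potentials. Then $F$ vanishes at $c$ for every smooth solution of (\ref{2})--(\ref{4}) with $T_{jk}(c)\ne0$ for all $j\ne k$.

There is no nontrivial universal equation for $m=1$. The least order of one is $4$ for $m=2$, $3$ for $m=3$, and $2$ for $m\ge4$.
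\end{theorem}

\begin{proof}
The identity $F=0$ extends to $\mathcal W$. Changing $w$ in the interior of the gap shifts $T$ by a constant, which ranges over an interval. So each coefficient of $F$, viewed as a polynomial in the undifferentiated $T$, vanishes separately. We may assume that $F$ contains only derivatives.

For any solution of (\ref{TW}), every derivative of $q_j$ of order at most $N$ at $c$ is a fixed polynomial in the pure derivatives $\prt_k^iq_k(c)$, $i\le N$. This follows by induction on the order, since a derivative containing $\prt_k$ with $k\ne j$ is a lower-order derivative of $r_{jk}q_k$. As $T_j=[q_j,q_j']$, $F$ also becomes a fixed polynomial in the pure derivatives. By Lemma~\ref{le:free} this polynomial vanishes on a real open set, up to the constant factors $\eps_j^{1/2}$. So it vanishes identically. Proposition~\ref{pr:lift} now gives the first assertion.

For $m=1$ the system is empty, so $F=0$. For $m=2$, apply the Cauchy-Kovalevskaya theorem to (\ref{2}) on a line $a+b=\text{const}$. It gives solutions with arbitrary derivatives of order at most 3 at $c$, subject only to $T_{ab}\ne0$. So order 4 is minimal.

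The quantities $T_j=[q_j,q_j']$ are algebraically independent polynomials in the pure derivatives, which excludes order 1 for all $m$. For $m=3$ they remain independent after adjoining $T_{jj}=[q_j,\prt_j^2q_j]$ and $T_{jk}=-[q_j,q_k]^2/a_{jk}^2$, because the three brackets of three vectors are independent. So the order 3 of (\ref{3a}) is minimal. For $m\ge4$, (\ref{P3}) implies the second-order equation
$$
X_1^2+X_2^2+X_3^2=2(X_1X_2+X_2X_3+X_3X_1),
$$
where $X_1,X_2,X_3$ are the products $a_{ij}^2a_{kl}^2T_{ij}T_{kl}$ for the three pairings of four indices.
\end{proof}

\section*{\normalsize\bf VII. COMPLETENESS AND CONVERSE FOR THE PDE WITH TODA TIME}

In this section $T=\ln\tau_n^J(t)$, as in (\ref{R}). A shift of $t$ can be absorbed in the potential, so identities may be tested at $t=0$.

\begin{theorem}\label{th:Rcomplete}
Let $J=(-\infty,\xi)$, and let $F$ be a polynomial in $T(\xi,t)$ and its derivatives of order at most $N$. Suppose that, for one $n\ge2(N+1)$, $F$ vanishes at $(c,0)$ for all polynomial potentials. Then $F$ vanishes at $(c,0)$ for every smooth solution of (\ref{R}) with $T_\xi T_{\xi t}\Gamma\ne0$ there. If $N\le3$, then $F=0$.
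\end{theorem}

\begin{proof}
Write $Q(\xi)=(u,v)$. By (\ref{t}), $u_t=\xi u/2-Uv$ and $v_t=Wu-\xi v/2$. The coefficient of $x^{n-1}$ in $\prt_\xi\pi_n$ is $-uv$. Together with (\ref{TW0}) and (\ref{t}) this gives
$$
T_t=-\alpha_1,\quad T_\xi=u_\xi v-uv_\xi,\quad T_{\xi t}=uv,\quad T_{tt}=UW,\quad T_{\xi tt}=Wu^2-Uv^2.
$$
Call $\prt_\xi^i\prt_t^jT$ {\it parametric} if $\min(i,j)\le1$. All derivatives of order at most 3 are parametric. We claim that on $\mathcal W$ there is no polynomial relation among $T,T_t,T_{\xi t},T_{tt},T_{\xi tt}$ and
$$
\prt_t^kT_{tt},\quad \prt_t^kT_{\xi tt},\quad \prt_\xi^kT,\quad \prt_\xi^kT_{\xi t}\qquad(1\le k\le N).
$$
This list includes all parametric derivatives of order at most $N$.

Rescaling $w$ changes $T$ alone. The other quantities are polynomials in the data of Lemma~\ref{le:free}, and their Jacobian matrix is block triangular in $k$. The triple $(T_{\xi t},T_{tt},T_{\xi tt})$ has generic rank 3 in $(u,v,U,W)$. At level $k\geq1$, the first pair has Jacobian $Wu^2+Uv^2$ in $(\prt_t^kU,\prt_t^kW)$. The second pair does not involve these variables and has Jacobian $2uv$ in $(\prt_\xi^ku,\prt_\xi^kv)$. So the generic rank is full, and the claim follows. It also proves the last assertion of the theorem.

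For a solution with $T_\xi T_{\xi t}\Gamma\ne0$, write (\ref{R}) as
$$
T_{\xi t}T_{\xi\xi tt}=T_{\xi tt}T_{\xi\xi t}-2T_{\xi t}^3+T_\xi G,\qquad G^2=\Gamma.
$$
Any first derivative $\prt$ satisfies $\prt G=G\,\prt\Gamma/(2\Gamma)$. Differentiating, we express each nonparametric derivative through $G$ and derivatives of lower order. By induction $F=F_0+F_1G$, where $F_0,F_1$ are fixed polynomials in the parametric derivatives, $1/T_{\xi t}$ and $1/\Gamma$. UE satisfy (\ref{R}) by Ref.~\cite{R1}, so the claim gives the identity $F_0^2=F_1^2\Gamma$ of rational functions. But $\Gamma$ has degree one in $T_{tt}$ and is not a square. Hence $F_0=F_1=0$.
\end{proof}

\begin{theorem}\label{th:Rconverse}
Let $n\ge2$, and let $P$ be a smooth symmetric function on $I^n$ that is positive when its arguments are distinct. Put
$$
\tau=\frac1{n!}\int_{J^n}P(x)\,e^{t(x_1+\dots+x_n)}dx.
$$
Then $T=\ln\tau$ satisfies (\ref{R}), for all real $t$, all finite unions $J\subset I$ of compact intervals and all endpoints $\xi$, if and only if $P=\Delta^2\prod w(x_i)$ with $w$ smooth and positive.
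\end{theorem}

\begin{proof}
Sufficiency is Rumanov's theorem. For the converse put $r=\tau_\xi/\tau$ and $g=\tau_{\xi\xi}/\tau$. Equation (\ref{R}) reads
\begin{equation}
(r_tg_{tt}-r_{tt}g_t)^2=r^2(4T_{tt}r_t^2+r_{tt}^2). \label{R'}
\end{equation}
Take distinct points $x,x_1,\dots,x_n$, numbers $\gamma_i>0$, and
$$
J=[x,\xi]\cup\bigcup_{i=1}^n[x_i,x_i+h/\gamma_i].
$$
Let $\xi\downarrow x$ and then $h\downarrow0$. With $\nu=\sum\gamma_i^{-1}e^{tx_i}\delta_{x_i}$ we have, together with all $t$-derivatives,
$$
h^{k-n}\prt_\xi^k\tau\ \to\ \theta_k(t)=\frac{e^{ktx}}{(n-k)!}\int P(\underbrace{x,\dots,x}_k,\cdot)\,d\nu^{\otimes(n-k)},\qquad k=0,1,2.
$$
The right side of (\ref{R'}) is $O(h^{-4})$. So the coefficient of $h^{-6}$ on the left vanishes, which says that the Wronskian of $\theta_0,\theta_1,\theta_2$ is zero. These exponential sums are therefore linearly dependent. If the $n+1$ points are rationally independent, the three sums have disjoint sets of exponents. Since $\theta_0,\theta_1\ne0$, we get $\theta_2=0$. As $P\ge0$, it follows by continuity that $P$ vanishes whenever two arguments coincide.

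Now $\theta_0$ is a single exponential, so $T_{tt}\to0$. Moreover $hr\to\hat r$ and $hg\to\hat r_x$, where
$$
\hat r=\sum_i\gamma_iP_i(x)e^{t\lambda_i},\qquad \lambda_i=x-x_i,\qquad
P_i(x)=\frac{P(x_1,\dots,x_n)|_{x_i\to x}}{P(x_1,\dots,x_n)}.
$$
At order $h^{-4}$ and $t=0$, (\ref{R'}) gives $\hat r_t\hat r_{xtt}-\hat r_{tt}\hat r_{xt}=\pm\hat r\hat r_{tt}$ as polynomials in the $\gamma_i$. The coefficient of $\gamma_1^2$ shows that the sign is $+$. The coefficient of $\gamma_1\gamma_2$ then gives
$$
\prt_x\ln\frac{\lambda_2P_2}{\lambda_1P_1}=\frac1{\lambda_1}-\frac1{\lambda_2},
$$
that is,
$$
\prt_x\ln\frac{P(x,x_1,x_3,\dots,x_n)}{(x-x_1)^2}=\prt_x\ln\frac{P(x,x_2,x_3,\dots,x_n)}{(x-x_2)^2}.
$$
Thus the derivative of $\ln(P/\Delta^2)$ in one argument does not depend on the others. Call it $w'/w$. Then $P/(\Delta^2\prod w(x_i))$ is constant on each region where the arguments have a fixed order. By symmetry the constants agree, and their common value can be absorbed in $w$.
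\end{proof}

\section*{\normalsize\bf VIII. EXAMPLES}

{\it Example 1: an arbitrary potential.} \\
Let $\varphi_0,\dots,\varphi_{n-1}$ be the orthonormal polynomials of $w$ on $I$, multiplied by $\sqrt w$. Then (\ref{data}) holds with
$$
\rho=\sum_{k<n}\varphi_k^2,\qquad \kappa=\sum_{j<k<n}(\varphi_j\varphi_k'-\varphi_k\varphi_j')^2.
$$
By Theorem~\ref{th:cauchy}, the logarithm of the probability that $[a,b]$ contains no eigenvalue is the unique smooth solution of (\ref{2}) with these data. The potential and the size enter only through $\rho$ and $\kappa$.

\medskip

\noindent{\it Example 2: the sine kernel.} \\
For $\rho=1$ and $\kappa=\pi^2/3$, (\ref{K}) is the sine kernel, and $T$ depends only on $s=b-a$. Put $\sigma=sT'$ and $g=s^2T''=s\sigma'-\sigma$. Equation (\ref{Lam}) says that the expression in braces below vanishes:
$$
\frac{d}{ds}\left(\frac{g'^2}{4g^2}+\frac{\sigma'^2}{g}\right)=\frac{g'}{g}\left\{\frac12(\ln|g|)''+T''-\frac{T'^2}{g}\right\}.
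$$
By (\ref{data}) the resulting first integral equals $-\pi^2$. We recover the Painlev\'e V equation of Ref.~\cite{JMMS},
$$
(s\sigma'')^2+4(s\sigma'-\sigma)\left(\pi^2(s\sigma'-\sigma)+\sigma'^2\right)=0.
$$

\section*{\normalsize\bf IX. CONCLUSIONS}

A universal PDE for UE does not require a deformation of the potential. Once two endpoints move, equation (\ref{E}) closes, determines the gap probability from its behavior at a closed gap, and singles out UE among smooth $n$-point processes. The system (\ref{2})--(\ref{4}) accounts for all universal equations in the endpoints.

For a single endpoint, as in the distribution of the largest eigenvalue, a second variable is unavoidable. If that variable is the first Toda time, Rumanov's equation accounts for all universal equations and has the least possible order. We have not classified the scalar equations that combine several endpoints with $t$, or those that involve higher Toda times.

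\end{document}
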